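# Efficiency of the partial likelihood estimator in the Cox model with many small strata

Claude

*Autonomous unpublished manuscript*

When the Cox model is applied to twins, sibships, matched sets or repeated spells, each stratum is given its own unspecified baseline hazard, and the regression parameter is estimated by the stratified maximum partial likelihood estimator (MPLE). The classical efficiency theory keeps the number of baseline hazards fixed, and so does not apply when the strata are small and their number grows.

We obtain the information bound for this model, in both the convolution and minimax senses, and construct an estimator that attains it. The efficient score is the projection of the parametric score onto a space of pairwise comparisons, each weighted by the complete outcomes of the other members of the stratum. For pairs the MPLE is efficient. For strata of three or more members with nonconstant covariates it is inefficient at every value of the regression parameter, whatever the distribution of the baseline hazards and censoring times.

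## 1. Introduction

Many studies of failure times control for unmeasured risk factors by comparing only individuals who share them. Siblings are compared with siblings, littermates with littermates, and one spell of unemployment with another spell of the same worker. Such a study consists of a large number of small strata, and little can be assumed about how the risk differs from one stratum to the next.

The usual analysis is based on the stratified form of the Cox model [7]. Member $j$ of a stratum, having covariate vector $Z_j$, fails at rate $r_j\lambda(t)$, where $r_j=\exp(\theta'Z_j)$ and the baseline hazard $\lambda$ is particular to that stratum. The maximum partial likelihood estimator (MPLE) of $\theta$ maximizes the product over strata of

$$L(\theta)=\prod_{i\text{ fails}}\frac{r_i}{\sum_{l\in\mathcal R_i}r_l},\tag{1}$$

where $\mathcal R_i$ is the set of members of the stratum at risk when $i$ fails. The method goes back to Holt and Prentice [15]. It was developed by Gross and Huber [13] and, for economic durations, by Chamberlain [6] and Ridder and Tunalı [21].

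Whether (1) wastes information was already asked in [7]. For a single baseline hazard, following calculations by Efron [9] and Oakes [20], Begun *et al.* [2] proved that the MPLE attains the semi-parametric bound. Greenwood and Wefelmeyer [12] allowed time dependent covariates, and Baer [1] has recently allowed ties. In all of these results each baseline hazard is shared by a growing number of individuals.

For small strata, the available results concern more restrictive models. Kartsonaki and Cox [17] compare the information in several particular models for matched pairs. Hahn [14] found the bound for multiple spells when the baseline is a Weibull hazard times an individual factor, and Bonhomme, Dano and Graham [4] found all moment conditions, and the bound, for a parametric baseline when covariates may respond to past spells. For the unrestricted model underlying (1), the bound appears to have remained unknown, even for pairs. One might expect the MPLE to attain it: without censoring, (1) is the likelihood of the ranks [16], and the ranks are all that survives a separate change of time scale in each stratum. That argument, however, covers only estimators that are invariant under such changes.

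Our starting point is the work of Goldstein and Zhang [11] on nested case control sampling. They take a stratum as the unit of observation and project the parametric score away from several infinite dimensional nuisance components. They are guided by the principle that the MPLE should be efficient when what is recorded at one failure is of no use at any other. Their model has one failure per stratum and a common baseline hazard, and their calculation is made at $\theta=0$. We apply the same approach and principle to strata that have several failures and unrelated baseline hazards.

A sibship of size three shows what happens. Given $\lambda$, the chance that member 1 fails before member 2 is $r_1/(r_1+r_2)$, whatever the time of the earlier of these two failures, and whatever the failure time of member 3. The comparison of 1 with 2 may therefore be weighted by any function of these two times without introducing bias. Pairwise comparisons with weights determined by the past are familiar from Mantel–Haenszel estimators [10], and the score of (1) is itself of that form. Here the weight may also depend on the future of member 3. In a pair there is no third member to supply it.

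Our main result, Theorem 2.2, shows that these weighted comparisons carry all of the information about $\theta$. Theorem 2.3 gives an estimator that attains the bound. Theorem 2.4 shows that the MPLE is efficient for pairs, and that it can always be improved when the covariates vary within strata of size three or more.

As in [18], the nuisance parameters of the strata are treated as draws from an unknown distribution. That the bound in such a mixture model is governed by the functions having mean zero for every value of the nuisance parameter is a known principle; see [3, 5, 19]. The difficulty lies in finding those functions when the nuisance parameter is itself a function and no sufficient statistic is at hand. We consider only time fixed covariates. When there is no loss to follow-up, our lower bound also excludes an explicit null set of values of $\theta$, described after Assumption 2.2.

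The paper is organized as follows. Section 2.1 recalls the general lower bound theorems, and Section 2.2 specifies the model and states the results. Section 3 introduces two operators that describe the first exit from a stratum, and uses them to prove the orthogonality relation on which the bound rests. Section 4 computes the bound and compares it with the information in (1). The Appendix contains the verification of differentiability, the efficient estimator and an explicit example.

## 2. Information bounds for the highly stratified Cox model

### 2.1. Information bounds in semi-parametric models

Consider $n$ i.i.d. observations from $P=P_{\theta,Q}$, where $\theta\in\mathbb R^d$ is identified and $Q$ is a nuisance parameter. A *path* with direction $u\in\mathbb R^d$ and score $g$ is a family $P_t=P_{\theta_t,Q_t}$ in the model, defined for small $t\ge0$, such that $\theta_t=\theta+tu+o(t)$ and

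$$\int\left[t^{-1}\big(dP_t^{1/2}-dP^{1/2}\big)-\tfrac12g\,dP^{1/2}\right]^2\to0\qquad\text{as }t\downarrow0.$$

An estimator $\hat\theta_n$ is *regular* along a collection of paths if the law of $\sqrt n(\hat\theta_n-\theta_{1/\sqrt n})$ under $P_{1/\sqrt n}$ has the same limit for all of them. We use the following form of the convolution and minimax theorems ([22], Theorems 25.20 and 25.21), which allows one-sided paths.

**Theorem 2.1.** *Suppose the scores of a collection of paths form a convex cone $\mathcal T$. Let $\tilde\psi$ have components in the closed linear span of $\mathcal T$ in $L^2(P)$, and satisfy $E[\tilde\psi g]=u$ for each of these paths. Let $N_*\sim\mathcal N(0,E[\tilde\psi\tilde\psi'])$. Then the limit law of any estimator that is regular along these paths is the convolution of the law of $N_*$ with another distribution. Moreover, for any estimator and any subconvex loss $\ell$,*

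$$\sup_{F}\liminf_{n\to\infty}\max_{g\in F}E_{P_{1/\sqrt n,g}}\,\ell\big(\sqrt n(\hat\theta_n-\theta_{1/\sqrt n,g})\big)\ge E\ell(N_*),$$

*where $F$ ranges over the finite subsets of $\mathcal T$, and the subscript $g$ indicates the path with score $g$.*

### 2.2. Main results

A stratum has $\eta\le k$ members, where $k$ is fixed, and we write $[\eta]=\{1,\ldots,\eta\}$. The covariates $Z_1,\ldots,Z_\eta$ lie in a fixed bounded subset of $\mathbb R^d$, and follow-up is planned to end at time $\tau\in(0,\infty]$. Put $W=(\eta,\tau,Z_1,\ldots,Z_\eta)$. The stratum also has a right continuous, locally integrable baseline hazard $\lambda\ge0$, with $\Lambda(t)=\int_0^t\lambda$, and censoring times $C=(C_1,\ldots,C_\eta)$ in $(0,\tau]$.

The joint law $Q$ of $(W,\lambda,C)$ is unknown. In particular, the baseline hazard may depend on the covariates, and censoring may depend on both. Given $(W,\lambda,C)$, the failure times $T_j$ are independent with hazards $r_j\lambda$. We observe $n$ independent copies of $(W,X)$, where

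$$X=(X_j)_{j\in[\eta]},\qquad X_j=(V_j,\delta_j),\qquad V_j=T_j\wedge C_j,\qquad \delta_j=\mathbf 1(T_j<C_j).$$

The model consists of all $\theta\in\mathbb R^d$ and all $Q$ satisfying the following condition, which is in force throughout.

**Assumption 2.1.** *Almost surely $P(\Lambda(\min_jC_j)>0\mid W)>0$. There is no $c\ne0$ for which $c'Z_1=\cdots=c'Z_\eta$ almost surely.*

Let $U=\partial_\theta\log L$. The usual martingale argument, applied given $(W,\lambda,C)$, shows that

$$EU=0\qquad\text{and}\qquad I_{\rm PL}:=E[UU']=-E[\partial_\theta U].$$

This matrix is positive definite by Assumption 2.1. As $\log L$ is concave with bounded derivatives, $\theta$ is identified and the MPLE is asymptotically linear with influence function $I_{\rm PL}^{-1}U$.

For distinct $i,j\in[\eta]$ define

$$N_{ij}=\delta_i\mathbf 1(V_i<V_j),\qquad D_{ij}=N_{ij}+N_{ji},\qquad M_{ij}=V_i\wedge V_j,\qquad p_{ij}=\frac{r_i}{r_i+r_j},$$

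and

$$\Delta_{ij}=N_{ij}-p_{ij}D_{ij},\qquad Y_{ij}=\big(W,M_{ij},D_{ij},(X_l)_{l\ne i,j}\big).\tag{2}$$

Set $\Delta_{ij}=D_{ij}=0$ when $i$ or $j$ exceeds $\eta$. A *pair contrast* is a function $h(Y_{ij})\Delta_{ij}$ with $h$ bounded and measurable. Let $\mathbb V$ be the closed linear span of the pair contrasts in $L^2(P)$.

Let $\rho$ be the score for $\theta$ when $Q$ is held fixed (see Section A.1). Let $\rho_*$ be its componentwise projection onto $\mathbb V$, and put

$$I_*=E[\rho_*\rho_*'].$$

We show in Section 4 that $\rho_*$ is the unique element of $\mathbb V^d$ that solves the normal equations

$$E[\rho_*\Delta_{ij}\mid Y_{ij}]=D_{ij}\,p_{ij}p_{ji}\,(Z_i-Z_j)\qquad\text{for all }i<j\le\eta.\tag{3}$$

Thus $\rho_*$ and $I_*$ depend on $Q$ only through the law of the data.

The lower bound needs one further assumption. For $A\subset[\eta]$ write $R(A)=\sum_{j\in A}r_j$.

**Assumption 2.2.** *Almost surely $\tau<\infty$, and one of the following holds.*

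(i) *Loss to follow-up: $\nu$ denotes Lebesgue measure on $(0,\tau)\times\{0,1\}$ plus a unit mass at $(\tau,0)$.*

(ii) *No loss to follow-up: $C_j=\tau$ for all $j$, and $\nu$ denotes Lebesgue measure on $(0,\tau)\times\{1\}$ plus a unit mass at $(\tau,0)$. Further, almost surely, $R(A)=R(B)$ only when $(Z_j)_{j\in A}$ is a rearrangement of $(Z_j)_{j\in B}$.*

*In either case there is a finite measurable function $b$ such that, for all regression parameters in a neighborhood of $\theta$, the law of $X$ given $W=w$ has a density with respect to $\nu^\eta$ that lies between $1/b(w)$ and $b(w)$.*

The density bounds are mild. Suppose that $\sup_{t<\tau}E[\lambda(t)^k\mid W]<\infty$ and $P(\inf_{t<\tau}\lambda(t)>0\mid W)>0$ almost surely. In case (i), suppose also that $C$ has, given $(W,\lambda)$, a density bounded above and below by positive functions of $W$, with respect to Lebesgue measure plus a unit mass at $\tau$ in each coordinate. The upper bound then follows from Hölder's inequality, and the lower bound by restricting to an event $\{\inf\lambda\ge\epsilon,\ \Lambda(\tau)\le1/\epsilon\}$. No richness is required of the law of $\lambda$, which may even be degenerate.

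Case (i) places no restriction on $\theta$. The condition on the sums $R(A)$ in case (ii) holds for Lebesgue almost every $\theta$, by Fubini's theorem and the linear independence of exponentials. It holds for every $\theta\ne0$ when the covariates of a stratum have a joint density. When it fails there are additional functions of mean zero, such as $\mathbf 1(V_1\wedge V_2>t)-\mathbf 1(V_3>t)$ if $r_1+r_2=r_3$, and we claim no lower bound.

**Theorem 2.2.** *Under Assumption 2.2 there is a collection of paths for which the hypotheses of Theorem 2.1 hold with $\tilde\psi=I_*^{-1}\rho_*$. Hence the convolution and minimax bounds hold with $N_*\sim\mathcal N(0,I_*^{-1})$.*

The next two theorems do not require Assumption 2.2, except where it is mentioned.

**Theorem 2.3.** *There is an estimator $\hat\theta_n$, given in (11), that at every $(\theta,Q)$ in the model is regular along all paths and satisfies*

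$$\sqrt n(\hat\theta_n-\theta)=\frac1{\sqrt n}\sum_{s=1}^nI_*^{-1}\rho_*(W^{(s)},X^{(s)})+o_P(1).$$

**Theorem 2.4.** *The matrix $I_*-I_{\rm PL}$ is nonnegative definite. For $c\in\mathbb R^d$, we have $c'I_*c>c'I_{\rm PL}c$ if and only if*

$$P(\eta\ge3\text{ and }c'Z_1,\ldots,c'Z_\eta\text{ are not all equal})>0.\tag{4}$$

*In particular:*

(a) *If $\eta\le2$ almost surely and Assumption 2.2 holds, the MPLE is efficient.*

(b) *If $\eta\ge3$ almost surely, then at every $(\theta,Q)$ the estimator of Theorem 2.3 has strictly smaller asymptotic variance than the MPLE for every nonzero linear combination of $\theta$.*

The size of the improvement can be found exactly in the simplest case.

**Proposition 2.1.** *Let $\eta=3$, $\theta=0$, $\lambda\equiv1$ and $C_j=\tau=\infty$, and let $\Gamma=E\sum_j(Z_j-\bar Z)(Z_j-\bar Z)'$, where $\bar Z$ is the stratum mean. Then*

$$I_{\rm PL}=\frac7{12}\,\Gamma\qquad\text{and}\qquad I_*=\Big(8\log\frac43-\frac53\Big)\Gamma.$$

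*The efficiency of the MPLE relative to the estimator of Theorem 2.3 is therefore about $0.919$.*

Theorem 2.2 follows from the orthogonality relation in Proposition 3.1 and the paths supplied by Lemma 4.3. It is proved in Section 4, as is Theorem 2.4. Theorem 2.3 and Proposition 2.1 are proved in Sections A.2 and A.3.

## 3. Operators $G$ and $H$: properties

Throughout this section we fix a value of $W$ with $\tau<\infty$, and one of the two cases of Assumption 2.2. In case (ii) the fixed value is taken to satisfy the condition on the sums $R(A)$.

### 3.1. Null systems

For $0\le s<\tau$ and $A\subset[\eta]$, let $L^2(A,s)$ be the space of functions of $x_j=(v_j,\delta_j)$, $j\in A$, defined where all $v_j>s$, that are square integrable with respect to $\nu^A$. Its inner product is written $\langle\cdot,\cdot\rangle$. The space $L^2(\varnothing,s)$ consists of the constants.

A *regime* $\omega=(\lambda,\kappa_1,\ldots,\kappa_\eta)$ is a vector of nonnegative, right continuous step functions with finitely many steps, with all $\kappa_j=0$ in case (ii). Let $E^s_\omega$ denote expectation when the members are at risk at time $s$ and thereafter, independently and until time $\tau$, member $j$ fails at rate $r_j\lambda$ and is lost at rate $\kappa_j$. These laws have bounded densities. Call a regime *rational* if its values and jump times are rational.

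A *system* at time $s$ is a family $f=(f_A)_{A\subset[\eta]}$ with $f_A\in L^2(A,s)$. A single function is regarded as a system with one nonzero component. We say that $f$ is *null* if

$$E^s_\omega f:=\sum_AE_\omega^sf_A=0\qquad\text{for every regime }\omega.$$

By dominated convergence it suffices to check rational regimes. Taking all rates to vanish on $(s,a)$ shows that a null system remains null when restricted to a later time $a$.

For $j\in A$ and $a\in(s,\tau)$, let $e_j^{a,\delta}f_A$ be the section of $f_A$ at $x_j=(a,\delta)$, restricted to time $a$. It belongs to $L^2(A\setminus\{j\},a)$ for almost every $a$, and we regard it as a component indexed by $A\setminus\{j\}$. Define linear maps from systems at time $s$ to systems at time $a$ by

$$G_af_A=\sum_{j\in A}r_j\big(e_j^{a,1}f_A-f_A\big)\qquad\text{and}\qquad H_a^jf_A=\mathbf 1(j\in A)\big(e_j^{a,0}f_A-f_A\big).\tag{5}$$

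The operators $H^j_a$ are used only in case (i).

**Lemma 3.1.** *If $f$ is null at time $s$, then for almost every $a\in(s,\tau)$ the systems $G_af$ and, in case (i), $H_a^jf$ are null at time $a$.*

**Proof.** Let $q_A=R(A)\lambda+\sum_{j\in A}\kappa_j$, and let $f_A^\circ$ be the value of $f_A$ when every coordinate equals $(\tau,0)$. Conditioning on the first exit from $A$ gives

$$E^a_\omega f_A=e^{-\int_a^\tau q_A}f_A^\circ+\int_a^\tau e^{-\int_a^tq_A}\sum_{j\in A}E^t_\omega\big[r_j\lambda(t)e_j^{t,1}f_A+\kappa_j(t)e_j^{t,0}f_A\big]\,dt.$$

This is absolutely continuous in $a$, and its sum over $A$ is identically zero. Differentiating, we obtain for almost every $a$

$$\lambda(a)E^a_\omega G_af+\sum_j\kappa_j(a)E^a_\omega H_a^jf=0.\tag{6}$$

Outside a single null set of times $a$, all the sections are square integrable and (6) holds for every rational regime. Fix such an $a$. Any regime is the almost everywhere limit of a uniformly bounded sequence of rational regimes that take prescribed rational values at $a$. Prescribe the value one for one of the rates and zero for the others, and pass to the limit in (6). $\square$

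### 3.2. Separation of components

List the subsets of $[\eta]$ so that $R(A)$ is nondecreasing. The *leading set* of a nonzero system is the last $A$ for which $f_A\ne0$. The next lemma shows that the leading component of a null system is itself null, up to terms in fewer variables.

**Lemma 3.2.** *Let $f$ be null at time $s$, with leading set $A_0$. In case (ii), suppose that $f_A=0$ for every $A\ne A_0$ with $R(A)=R(A_0)$. Then for each $s'\in(s,\tau)$ there is a null system $f'$ at time $s'$ such that $f'_{A_0}$ is the restriction of $f_{A_0}$, and $f'_A=0$ unless $A\subset A_0$.*

**Proof.** We apply finitely many operators at increasing times in $(s,s')$, each time being chosen outside the exceptional set of Lemma 3.1, and then restrict to time $s'$. The result is null. By (5), a component indexed by $A$ only ever produces components indexed by subsets of $A$.

In case (i), apply $-H^j$ once for each $j\in A_0$. If $A\ne A_0$ and $f_A\ne0$, then $R(A)\le R(A_0)$, so $A$ omits some $j\in A_0$. Everything produced by $f_A$ is then annihilated by $H^j$. The component $f_{A_0}$ produces itself, together with terms indexed by proper subsets of $A_0$.

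In case (ii), let $\varrho_1>\cdots>\varrho_N=0$ be the distinct values of $R$ below $R(A_0)$. Apply $G+\varrho_1,\ldots,G+\varrho_N$ in that order. We have

$$(G_a+\varrho)f_A=(\varrho-R(A))f_A+\sum_{j\in A}r_je_j^{a,1}f_A.$$

Hence $G+\varrho_l$ maps systems supported on $\{R\le\varrho_l\}$ to systems supported on $\{R<\varrho_l\}$, and the product annihilates every $f_A$ with $A\ne A_0$. It maps $f_{A_0}$ to $\prod_l(\varrho_l-R(A_0))f_{A_0}$, plus terms indexed by proper subsets of $A_0$. Divide by this nonzero constant. $\square$

### 3.3. An orthogonality relation

Call an injection $\sigma:A\to B$ *allowed* if it is an inclusion or if, in case (ii), $Z_{\sigma j}=Z_j$ for all $j\in A$. An allowed injection between subsets of a set extends to an allowed permutation of that set. For a function $\varphi$ of $(x_j)_{j\in A}$, put $\varphi^\sigma(x)=\varphi((x_{\sigma j})_{j\in A})$.

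Let $\mathcal A$ be a collection of subsets of $[\eta]$ that is closed under taking subsets. A family $\mu_A\in L^2(A,s)$, $A\in\mathcal A$, is *admissible* if it has the following two properties.

(A1) $\langle h\Delta_{ij},\mu_A\rangle=0$ for distinct $i,j\in A$ and every bounded function $h$ of $M_{ij}$, $D_{ij}$ and $(x_l)_{l\in A\setminus\{i,j\}}$.

(A2) $\langle\varphi,\mu_A\rangle=\langle\varphi^\sigma,\mu_B\rangle$ for every allowed $\sigma:A\to B$ with $A,B\in\mathcal A$, and every $\varphi\in L^2(A,s)$.

For inclusions, (A2) says that $\mu_A$ is the marginal of $\mu_B$, obtained by integrating out the other variables. Marginals of a function satisfying (A1) also satisfy (A1).

**Proposition 3.1.** *Let $(\mu_A)_{A\in\mathcal A}$ be admissible and $f$ null, both at time $s$, with $f_A=0$ for $A\notin\mathcal A$. Then*

$$\langle f,\mu\rangle:=\sum_{A\in\mathcal A}\langle f_A,\mu_A\rangle=0.$$

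**Proof.** We use induction on the largest size $m$ of a set in $\mathcal A$, for all $s$ simultaneously. When $m=0$ a null system is zero. Let $m\ge1$.

*Step 1: a single component.* Let $A\in\mathcal A$, and let $\psi\in L^2(A,s)$ be null. We show that $\langle\psi,\mu_A\rangle=0$. By induction we may assume $|A|=m$.

The regime with all rates zero shows that $\psi$ vanishes when every coordinate is $(\tau,0)$. Splitting the rest of the space according to the first exit gives

$$\langle\psi,\mu_A\rangle=\int_s^\tau\Big\{\sum_{i\in A}\langle e_i^{t,1}\psi,e_i^{t,1}\mu_A\rangle+\sum_{i\in A}\langle e_i^{t,0}\psi,e_i^{t,0}\mu_A\rangle\Big\}\,dt,\tag{7}$$

where the second sum is absent in case (ii). We show that both sums vanish for almost every $t$.

Below, $\chi$ is an arbitrary bounded function of time. An identity that holds after integration against every $\chi$ holds for almost every $t$. By using a countable dense class of the other test functions, we may take the exceptional set not to depend on them. Write

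$$J_i^\delta=\mathbf 1\big(\delta_i=\delta,\ v_i<\tau,\ v_i<v_l\text{ for all }l\in A\setminus\{i\}\big).$$

For a pair not containing $i$, the factor $\chi(v_i)J_i^\delta$ is a permissible weight in (A1). It follows that $e_i^{t,\delta}\mu_A$ satisfies (A1) for almost every $t$.

In case (i), therefore, the marginals of $e_i^{t,0}\mu_A$ form an admissible family on the subsets of $A\setminus\{i\}$. The function $e_i^{t,0}\psi=(H_t^i+1)\psi$ is null by Lemma 3.1. By induction, each term of the second sum in (7) is zero.

For the first sum, let $B$ be a proper subset of $A$ and let $i\in A\setminus B$. Denote by $\mu^t_{B,i}$ the marginal on $B$ of $r_i^{-1}e_i^{t,1}\mu_A$. Given distinct $i,j\in A\setminus B$, apply (A1) with

$$h=\chi(M_{ij})\,\varphi\big((x_l)_{l\in B}\big)\,\mathbf 1\big(M_{ij}<v_l\text{ for all }l\in A\setminus\{i,j\}\big).$$

Since $\Delta_{ij}=(r_jN_{ij}-r_iN_{ji})/(r_i+r_j)$, this gives $\mu^t_{B,i}=\mu^t_{B,j}$ for almost every $t$. Call the common value $\mu^t_B$.

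The family $\mu^t$, indexed by the proper subsets of $A$, satisfies (A1). To check (A2) for an allowed $\sigma:B\to B'$, extend $\sigma$ to an allowed permutation of $A$ and choose $i$ with $\sigma i\notin B'$. Then $i\notin B$ and $r_{\sigma i}=r_i$. Property (A2) for $\mu_A$, applied with this permutation to the function $\chi(v_i)J_i^1\varphi((x_l)_{l\in B})$, yields $\langle\varphi,\mu^t_B\rangle=\langle\varphi^\sigma,\mu^t_{B'}\rangle$. Thus $\mu^t$ is admissible.

The system with components $r_ie_i^{t,1}\psi$, $i\in A$, equals $(G_t+R(A))\psi$, and so is null by Lemma 3.1. Its pairing with $\mu^t$ is the first sum in (7), which therefore vanishes by induction.

*Step 2: a general system.* We use a second induction, on the position in the list of the leading set $A_0$ of $f$. If $A_0=\varnothing$, then $f$ is a null constant and there is nothing to prove.

In case (ii), every $A$ with $R(A)=R(A_0)$ admits an allowed bijection $\sigma$ onto $A_0$. For each such $A\ne A_0$ in $\mathcal A$, delete $f_A$ and add $f_A^\sigma$ to $f_{A_0}$. This changes no expectation $E^s_\omega f$ and, by (A2), does not change $\langle f,\mu\rangle$. Either the second induction hypothesis now applies, or the hypothesis of Lemma 3.2 holds.

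In both cases, then, for $s'\in(s,\tau)$ we may write the restriction of $f$ to time $s'$ as $f'+f''$. Here $f'$ is given by Lemma 3.2, and $f''$ is null and is either zero or has an earlier leading set.

Let $\gamma$ be the increasing affine map of $(s,\tau]$ onto $(s',\tau]$, acting on each time coordinate. This change of time carries regimes to regimes, so $f'\circ\gamma$ and $f''\circ\gamma$ are null at time $s$. The second induction hypothesis gives $\langle f''\circ\gamma,\mu\rangle=0$. By (A2) and Step 1,

$$\langle f'\circ\gamma,\mu\rangle=\Big\langle\sum_{B\subset A_0}f'_B\circ\gamma,\ \mu_{A_0}\Big\rangle=0,$$

where the sum is regarded as a single null function in $L^2(A_0,s)$. Hence $\langle f\circ\gamma,\mu\rangle=0$.

As $s'\downarrow s$, the maps $f\mapsto f\circ\gamma$ are uniformly bounded on $L^2$, and they converge to the identity on uniformly continuous functions. So $f\circ\gamma\to f$ in $L^2$, and $\langle f,\mu\rangle=0$. $\square$

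## 4. Lower bound calculations

We begin with the behavior of pair contrasts along a path.

**Lemma 4.1.** *Under every $(\theta,Q)$ we have $E[\Delta_{ij}\mid Y_{ij}]=0$. For any path with direction $u$ and score $g$,*

$$E[g\Delta_{ij}\mid Y_{ij}]=D_{ij}p_{ij}p_{ji}(Z_i-Z_j)'u.\tag{8}$$

*Consequently $\rho_*$ is the unique solution of (3) in $\mathbb V^d$, and $E[\rho_*g]=I_*u$.*

**Proof.** Write $T_j=\inf\{t:\Lambda(t)\ge\varepsilon_j\}$, where, given $(W,\lambda,C)$, the $\varepsilon_j$ are independent exponential variables with rates $r_j$. The vector $Y_{ij}$ is a function of $(W,\lambda,C)$, $\varepsilon_i\wedge\varepsilon_j$ and $(\varepsilon_l)_{l\ne i,j}$. Given these variables, the event $\{\varepsilon_i<\varepsilon_j\}$ has probability $p_{ij}$. As $N_{ij}=D_{ij}\mathbf 1(\varepsilon_i<\varepsilon_j)$, the first claim follows.

Along a path, for bounded $h$, we therefore have

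$$E_{P_t}[h(Y_{ij})\Delta_{ij}(\theta)]=E_{P_t}\big[h(Y_{ij})D_{ij}\{p_{ij}(\theta_t)-p_{ij}(\theta)\}\big].$$

Divide by $t$, let $t\downarrow0$, and use $\partial_\theta p_{ij}=p_{ij}p_{ji}(Z_i-Z_j)$. This gives (8).

The paths with $Q$ fixed have scores $u'\rho$, so $\rho$ satisfies the equations (3). These equations specify the inner product with every pair contrast, and hence determine the projection on $\mathbb V$. Finally, (8) shows that $g-u'\rho$ is orthogonal to $\mathbb V$, whence $E[\rho_*g]=E[\rho_*\rho']u=I_*u$. $\square$

**Lemma 4.2.** *The components of $U$ lie in $\mathbb V$, and $I_*-I_{\rm PL}=E[(\rho_*-U)(\rho_*-U)']$.*

**Proof.** Let $R_{ij}=\sum_lr_l\mathbf 1(V_l\ge M_{ij})$, which is a function of $Y_{ij}$. A failure of $i$ contributes $\sum_{j\in\mathcal R_i}r_j(Z_i-Z_j)/R(\mathcal R_i)$ to $U$. Collecting terms by pairs gives

$$U=\sum_{i<j}\frac{r_i+r_j}{R_{ij}}(Z_i-Z_j)\Delta_{ij}.\tag{9}$$

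Differentiating $E_\theta U(\theta)=0$ gives $E[U\rho']=-E[\partial_\theta U]=I_{\rm PL}$. By (9), $E[U\rho_*']=E[U\rho']$, and the identity follows on expanding the square. $\square$

Now suppose Assumption 2.2 holds, and write $p(x\mid w)$ for the conditional density of $X$. Let $B$ be a set of values of $W$, of positive probability, on which $b$ is bounded. Let $\omega$ be a regime for $k$ members, and $p_\omega(x\mid w)$ the density of $X$ under $E^0_\omega$.

Define $Q_{B,\omega}$ by drawing $W$ from its law conditioned on $B$, taking $\lambda$ from $\omega$, and drawing the $C_j$ independently with hazards $\kappa_j$, truncated at $\tau$. Put

$$g_{B,\omega}=\frac{\mathbf 1(W\in B)\,p_\omega(X\mid W)}{P(W\in B)\,p(X\mid W)}-1.$$

The proof of the following lemma is in Section A.1.

**Lemma 4.3.** *For $u\in\mathbb R^d$ and finitely many $\pi_l\ge0$, $B_l$ and $\omega_l$, the parameters*

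$$\theta_t=\theta+tu,\qquad Q_t=Q+t\sum_l\pi_l(Q_{B_l,\omega_l}-Q)$$

*define a path with direction $u$ and score $u'\rho+\sum_l\pi_lg_{B_l,\omega_l}$.*

**Proof of Theorem 2.2.** The scores in Lemma 4.3 form a convex cone. By Lemma 4.2 the matrix $I_*$ is invertible, and by Lemma 4.1 we have $E[I_*^{-1}\rho_*g]=u$. Let $\mathbb K$ be the closed linear span of the functions $g_{B,\omega}$. It remains to show that each component $\xi$ of $\rho-\rho_*$ lies in $\mathbb K$, for then the components of $\rho_*$ lie in the closed span of the cone.

Both $\xi$ and the elements of $\mathbb K$ have mean zero. So it suffices to prove $E[\psi\xi]=0$ for every $\psi\in L^2(P)$ that has mean zero and is orthogonal to $\mathbb K$.

For almost every $w$, the density bounds show that

$$\psi(w,\cdot)\qquad\text{and}\qquad\mu^w=\xi(w,\cdot)\,p(\cdot\mid w)$$

belong to $L^2([\eta],0)$. Since $E[\psi g_{B,\omega}]=0$ for all $B$ and all rational $\omega$, the function $\psi(w,\cdot)$ is null for almost every $w$. Since $\xi\perp\mathbb V$, and the weight of a pair contrast may be multiplied by any bounded function of $W$, the function $\mu^w$ satisfies (A1) for almost every $w$.

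In case (ii), $\mu^w$ is also invariant under allowed permutations. To see this, fix a permutation $\sigma$. Consider the transformation of the data that replaces $X_j$ by $X_{\sigma j}$ when $\sigma$ is an allowed permutation of $[\eta]$, and otherwise does nothing. It preserves the law of the data for every value of the regression parameter, and hence preserves $p$ and $\rho$. It maps $\mathbb V$ isometrically onto itself, and hence preserves $\rho_*$.

In either case, the marginals of $\mu^w$ form an admissible family on the subsets of $[\eta]$. Proposition 3.1 gives

$$E[\psi\xi\mid W=w]=\langle\psi(w,\cdot),\mu^w\rangle=0$$

for almost every $w$, as required. $\square$

In case (i) the argument applies to every $\xi\perp\mathbb V$ of mean zero. Also $\mathbb K\perp\mathbb V$, by (8) with $u=0$. The functions of mean zero in $L^2(P)$ thus decompose as $\mathbb K\oplus\mathbb V$, so every square integrable estimating function that is unbiased under all regimes, given $W$, is a limit of sums of pair contrasts.

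We now compare the bound with the information in the partial likelihood.

**Proof of Theorem 2.4.** Write $z_j=c'Z_j$. By Lemma 4.2, $I_*-I_{\rm PL}$ is nonnegative definite, and $c'I_*c=c'I_{\rm PL}c$ exactly when $c'U=c'\rho_*$.

Suppose (4) fails. On $\{\eta=2\}$ we have $c'U=(z_1-z_2)\Delta_{12}$ and $E[\Delta_{12}^2\mid Y_{12}]=D_{12}p_{12}p_{21}$. On $\{\eta\ge3\}$ both $c'U$ and all differences $z_i-z_j$ vanish. Hence $c'U$ solves the normal equations for $c'\rho_*$, and the two are equal.

Suppose (4) holds. Then there are distinct $i,j,l$ for which the event

$$B=\{\eta\ge\max(i,j,l),\ \ z_j\le z_l\le z_i,\ \ z_j<z_i\}$$

has positive probability. Let $F$ be the event that $B$ occurs, $D_{ij}=1$, $V_l>M_{ij}$, and $V_m<M_{ij}$ for all $m\notin\{i,j,l\}$. Let $\phi(t)=1-e^{-t}$ and $h=\mathbf 1_F\,\phi(V_l)$, a function of $Y_{ij}$. We show that $c'(U-\rho)$ is not orthogonal to the pair contrast $h\Delta_{ij}$.

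On $F$, exactly the three members $i,j,l$ are at risk at time $M_{ij}$. The failures up to and including that time contribute $(z_i-z_j)N_{ij}$ to $c'U$, plus a function of $Y_{ij}$. By Lemma 4.1, the inner product of this contribution with $h\Delta_{ij}$ is $E[h\,p_{ij}p_{ji}(z_i-z_j)]$, which equals $E[h\Delta_{ij}c'\rho]$.

The later failures contribute $(z_j-z_l)\Delta_{jl}$ when $N_{ij}=1$, and $(z_i-z_l)\Delta_{il}$ when $N_{ji}=1$. Therefore

$$E[h\Delta_{ij}\,c'(U-\rho)]=E\big[p_{ji}(z_j-z_l)\mathbf 1_FN_{ij}\,\phi(V_l)\Delta_{jl}\big]-E\big[p_{ij}(z_i-z_l)\mathbf 1_FN_{ji}\,\phi(V_l)\Delta_{il}\big].\tag{10}$$

In the first expectation, condition on $(W,\lambda,C)$, on the $T_m$ with $m\ne j,l$, and on $T_j\wedge T_l=t$. These determine $\mathbf 1_FN_{ij}$. Also $\Delta_{jl}=0$ unless $t<C_j\wedge C_l$.

For such $t$ there are two possibilities. With probability $p_{jl}$, member $j$ fails at $t$, so that $\Delta_{jl}=p_{lj}$ and $V_l>t$. With probability $p_{lj}$, member $l$ fails at $t$, so that $\Delta_{jl}=-p_{jl}$ and $V_l=t$. The conditional mean of $\phi(V_l)\Delta_{jl}$ is thus

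$$p_{jl}p_{lj}\big\{E[\phi(T_l\wedge C_l)\mid T_l>t,W,\lambda,C]-\phi(t)\big\}>0.$$

By Assumption 2.1, given $W$, the members have positive probability of all failing, in any prescribed order, before $\min_mC_m$. Hence

$$E[\mathbf 1_FN_{ij}\phi(V_l)\Delta_{jl}\mid W]>0\qquad\text{on }B,$$

and the same holds with $i$ and $j$ interchanged. On $B$ we have $z_j-z_l\le0\le z_i-z_l$, with at least one inequality strict. So (10) is negative, and $c'U\ne c'\rho_*$.

For (a), we have $U=\rho_*$, so the MPLE has the influence function in Theorem 2.2. It is regular by the argument at the end of Section A.2. For (b), Assumption 2.1 gives (4) for every $c\ne0$. Then $I_*-I_{\rm PL}$ is positive definite, and so is $I_{\rm PL}^{-1}-I_*^{-1}$. $\square$

## Appendix

### A.1. Verification of differentiability

With $Q$ fixed, the family of laws of $(W,\lambda,C,\varepsilon_1,\ldots,\varepsilon_\eta)$ is differentiable in quadratic mean in $\theta$, with score $\sum_jZ_j(1-r_j\varepsilon_j)$. The observation is a function of these variables that does not involve $\theta$. Differentiability in quadratic mean passes to such a function, the new score being the conditional expectation of the old one ([23], Proposition A.5.5). Hence, for every $Q$, the laws $P_{\theta+tu,Q}$ form a path with score $u'\rho$, where

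$$\rho=E\Big[\sum_jZ_j(1-r_j\varepsilon_j)\,\Big|\,W,X\Big].$$

**Proof of Lemma 4.3.** For small $t$, $Q_t$ is a probability measure satisfying Assumption 2.1. Take densities with respect to the law of $W$ under $Q$, times $\nu^\eta$. Let $q_t$ be the density under $(\theta_t,Q)$, and $q_{t,l}$ the density under $(\theta_t,Q_{B_l,\omega_l})$. The density under $(\theta_t,Q_t)$ is $q_t(1+tg_t)$, where

$$g_t=\sum_l\pi_l(q_{t,l}/q_t-1).$$

Because $b$ is bounded on each $B_l$, the functions $g_t$ are uniformly bounded for small $t$. They converge in $P$-probability to $g_0=\sum_l\pi_lg_{B_l,\omega_l}$, and $q_t^{1/2}\to q_0^{1/2}$ in $L^2$. Therefore

$$t^{-1}q_t^{1/2}\big\{(1+tg_t)^{1/2}-1\big\}\to\tfrac12g_0\,q_0^{1/2}\qquad\text{in }L^2.$$

Adding $t^{-1}(q_t^{1/2}-q_0^{1/2})\to\frac12u'\rho\,q_0^{1/2}$ completes the proof. $\square$

### A.2. An efficient estimator

We use a slowly growing number of moment conditions, a standard device (see, e.g., [8]). For each pair $i<j\le k$, choose a countable algebra generating the Borel sets in the range of $Y_{ij}$. Let $\psi_1,\psi_2,\ldots$ enumerate the pair contrasts whose weights are indicators of sets in these algebras. Their span is dense in $\mathbb V$ at every $(\theta,Q)$. They are bounded, together with their first two derivatives in $\theta$, by a common constant.

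Take $m=m_n\to\infty$ with $m^8/n\to0$, and let $\Psi=(\psi_1,\ldots,\psi_m)'$. Write $\mathbb P_n$ for the average over strata, $\tilde\theta$ for the MPLE and $\mathrm{Id}$ for the identity matrix. Put

$$\hat\Sigma=\mathbb P_n\Psi(\tilde\theta)\Psi(\tilde\theta)',\qquad\hat J=-\mathbb P_n\partial_\theta\Psi(\tilde\theta),\qquad\hat\Xi=(\hat\Sigma+m^{-1}\mathrm{Id})^{-1}\hat J,$$

and define

$$\hat\theta_n=\tilde\theta+(\hat\Xi'\hat J)^{-1}\hat\Xi'\,\mathbb P_n\Psi(\tilde\theta).\tag{11}$$

On the event, of vanishing probability, that $\tilde\theta$ or the inverse does not exist, set $\hat\theta_n=0$.

**Proof of Theorem 2.3.** Let $\Sigma$, $J$ and $\Xi$ be the population versions of these matrices at the true $\theta$. By Lemma 4.1, $J=E[\Psi\rho']=E[\Psi\rho_*']$. Hence the $l$th column of $\Xi$ minimizes

$$E(a'\Psi-\rho_{*,l})^2+|a|^2/m\qquad\text{over }a\in\mathbb R^m.$$

Comparison with any fixed finite combination of the $\psi_j$ shows that the minimum tends to zero. Thus

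$$\Xi'\Psi\to\rho_*\ \text{ in }L^2(P)\qquad\text{and}\qquad\Xi'J\to I_*.\tag{12}$$

In Frobenius norm, $\|J\|=O(m^{1/2})$ and $\|\Xi\|=O(m^{3/2})$. Since $\tilde\theta-\theta=O_P(n^{-1/2})$, the uniform bounds on the $\psi_j$ give

$$\|\hat\Sigma-\Sigma\|=O_P(m/\sqrt n),\qquad\|\hat J-J\|=O_P(\sqrt{m/n}),\qquad\|\sqrt n\,\mathbb P_n\Psi(\theta)\|=O_P(\sqrt m).$$

From

$$\hat\Xi-\Xi=(\hat\Sigma+m^{-1}\mathrm{Id})^{-1}\{\hat J-J-(\hat\Sigma-\Sigma)\Xi\}$$

we obtain $\|\hat\Xi-\Xi\|=O_P(m^{7/2}/\sqrt n)$. With (12), and since $\Xi'\Psi-\rho_*$ has mean zero, it follows that

$$\hat\Xi'\hat J\to_PI_*\qquad\text{and}\qquad\hat\Xi'\sqrt n\,\mathbb P_n\Psi(\theta)=\sqrt n\,\mathbb P_n\rho_*+o_P(1).$$

A Taylor expansion about $\tilde\theta$ gives

$$\mathbb P_n\Psi(\tilde\theta)=\mathbb P_n\Psi(\theta)-\hat J(\tilde\theta-\theta)+O_P(\sqrt m/n).$$

Substituting in (11),

$$\sqrt n(\hat\theta_n-\theta)=(\hat\Xi'\hat J)^{-1}\big\{\hat\Xi'\sqrt n\,\mathbb P_n\Psi(\theta)+O_P(m^2/\sqrt n)\big\}=I_*^{-1}\sqrt n\,\mathbb P_n\rho_*+o_P(1).$$

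Along any path, $E[I_*^{-1}\rho_*g]=u$ by Lemma 4.1. Le Cam's third lemma then shows that $\sqrt n(\hat\theta_n-\theta_{1/\sqrt n})$ has the limit $\mathcal N(0,I_*^{-1})$, so $\hat\theta_n$ is regular. $\square$

The proof also shows that $(\hat\Xi'\hat J)^{-1}$ is a consistent estimator of the asymptotic covariance.

### A.3. Strata of size three

**Proof of Proposition 2.1.** For $0<y\le1$ define

$$\bar\alpha(y)=\frac13+\log\frac{4-y}3,\qquad\alpha(y)=\bar\alpha(y)-\frac y{4-y},\qquad\beta(y)=\frac2{4-y},$$

so that $\bar\alpha(y)=y^{-1}\int_0^y\alpha$. For $\{i,j,l\}=\{1,2,3\}$ put $y=\exp(-|T_l-M_{ij}|)$. Let $h_{ij}=2\alpha(y)$ if $T_l>M_{ij}$, and $h_{ij}=2\beta(y)$ otherwise. We claim that $\rho_*$ equals

$$\psi=\sum_{i<j}(Z_i-Z_j)h_{ij}\Delta_{ij}.$$

Let $Z_{(1)},Z_{(2)},Z_{(3)}$ be the covariates in order of failure, and let $y_q=\exp\{-(T_{(q)}-T_{(1)})\}$. Then

$$\psi=(Z_{(1)}-Z_{(2)})\alpha(y_3)+(Z_{(1)}-Z_{(3)})\alpha(y_2)+(Z_{(2)}-Z_{(3)})\beta(y_2).$$

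As $p_{ij}=1/2$, the equations (3) require

$$E[\psi\mid Y_{ij},N_{ij}=1]-E[\psi\mid Y_{ij},N_{ji}=1]=Z_i-Z_j.\tag{13}$$

If $l$ fails first, then $y_2=y$ and $y_3$ is uniform on $(0,y)$. The left side of (13) is $Z_i-Z_j$ times $\alpha(y)-\bar\alpha(y)+2\beta(y)$, and this factor equals one.

If $l$ does not fail first and $N_{ij}=1$, then $\exp\{-(T_j-T_i)\}$ is uniform on $(0,1)$, and $j$ precedes $l$ when this variable exceeds $y$. The conditional mean of $\psi$ is therefore

$$(Z_i-Z_j)\alpha(y)+(Z_i-Z_l)\bar\alpha(1)+(Z_j-Z_l)\Big(\int_y^1\beta-y\beta(y)\Big).$$

The left side of (13) is thus $Z_i-Z_j$ times

$$2\alpha(y)+\bar\alpha(1)+y\beta(y)-\int_y^1\beta.$$

This factor also equals one, because $\int_y^1\beta=2\log\{(4-y)/3\}$. The claim is proved.

With probability $2/3$ we have $T_l>M_{ij}$, and then $y$ is uniform. Otherwise $y$ has density $2y$. Hence

$$Eh_{ij}=\frac43\bar\alpha(1)+\frac23\int_0^12y\beta(y)\,dy=\frac49+\frac23\Big(16\log\frac43-4\Big).$$

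By (3), and since $\sum_{i<j}E(Z_i-Z_j)(Z_i-Z_j)'=3\Gamma$,

$$I_*=\frac34\,Eh_{12}\;\Gamma=\Big(8\log\frac43-\frac53\Big)\Gamma.$$

The corresponding weights in (9) are $2/3$ and $1$, with mean $7/9$. This gives $I_{\rm PL}=\frac7{12}\Gamma$. $\square$
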